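\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{An elementary proof of finite cyclicity for center graphics through a nilpotent point at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roussarie and Rousseau proved that the graphic $(I^1_{14})$ has finite cyclicity inside quadratic systems, as do the boundary limit periodic sets of $(I^1_{6b})$, $(H^3_{13})$ and $(DI_{2b})$. We prove these results by direct estimates in the plane, with no desingularization, finitely smooth normal forms or Dulac maps. For $(I^1_{14})$, a single formula shows that the second derivative of the return map has the same sign at all points where the first derivative equals one. The bounds are explicit. The cyclicity of $(I^1_{14})$ is two, and that of the boundary limit periodic sets is at most two, except for one system where we obtain the bound three.
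\end{abstract}

\section{Introduction}

Dumortier, Roussarie and Rousseau \cite{DRR} showed that a uniform bound for the number of limit cycles of quadratic vector fields follows from the finite cyclicity of 121 graphics. We consider four graphics of their list which surround a center and contain a nilpotent point at infinity. Each is the outer boundary $\Gamma$ of the period annulus of the center $(0,1)$ of
\begin{equation}\label{X0}
X_0:\qquad \dot x=1-z+B_0x^2,\qquad \dot z=xz .
\end{equation}
For $B_0>\frac12$, $\Gamma$ is the invariant parabola
\[
x^2=\frac{2(z-z_0)}{2B_0-1},\qquad z_0=1-\frac1{2B_0},
\]
closed by its point at infinity. It is called $(I^1_{14})$ if $B_0>1$, $(DI_{2b})$ if $B_0=1$, and $(I^1_{6b})$ if $\frac12<B_0<1$. For $0<B_0<\frac12$, $\Gamma$ consists of the line $z=0$ and the upper half of the equator, and is called $(H^3_{13})$.

Roussarie and Rousseau \cite{RR} blow up the unfolding of $X_0$, which replaces $\Gamma$ by many limit periodic sets. They prove the finite cyclicity of one of these, the boundary one, for all four graphics, and of all of them for $(I^1_{14})$. They need normal forms at three-dimensional saddles, expansions of two types of Dulac maps with a discussion of resonances, a division in the center ideal, and the results of Zhu and Rousseau \cite{ZR}. Neighboring graphics with hyperbolic vertices are studied in \cite{S,MV}, and the case $B_0=0$ in \cite{Lu}. The recent preprint \cite{O} announces a uniform bound in every degree, based on asymptotic expansions in complex domains. This would imply finite cyclicity for all these graphics. None of these results is used here.

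Our proof rests on three observations.
\begin{itemize}
\item For a suitable area form, the divergence is a linear function of the three parameters that break the symmetry of $X_0$. Dividing by the size of these parameters takes the place of the division in the center ideal.
\item Near the parabola, no expansion of the return map $P$ is needed. It is enough to know the sign of $P''$ where $P'=1$. One integral formula gives this sign, however the orbit passes near the nilpotent saddle.
\item Near the boundary limit periodic set of $(H^3_{13})$, limit cycles are almost circles in Li\'enard coordinates. They can be counted in polar coordinates.
\end{itemize}

We obtain the two main theorems of \cite{RR} in the following quantitative form.

\begin{theorem}\label{main1}
The boundary limit periodic sets of $(I^1_{14})$, $(I^1_{6b})$, $(H^3_{13})$ and $(DI_{2b})$ have finite cyclicity inside quadratic systems. This cyclicity is at most $2$ if $B_0\ne\frac13$, and at most $3$ if $B_0=\frac13$.
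\end{theorem}

For the last three graphics we make no claim about the other limit periodic sets, which are not treated in \cite{RR} either. For the first one the result is complete.

\begin{theorem}\label{main2}
For every $B_0>1$, the cyclicity of $(I^1_{14})$ inside quadratic systems is $2$.
\end{theorem}

At $B_0=\frac13$ the center also belongs to the component $Q_4$ of the center variety (see the introduction of \cite{MV}), and two exponents in the displacement map coincide. This value is not singled out in \cite{RR}. It costs us one more identity.

The tools are classical. For the reduction of quadratic systems to Li\'enard equations, see \cite{C89,Le}. Comparing divergence integrals through the quotient of the damping by the restoring force is the method of Zhang Zhifen \cite{Z} and Rychkov \cite{Ry}. Comparing the two halves of the Li\'enard plane is due to Filippov \cite{F}. The two integrals of Lemma~\ref{means} have counterparts in \cite[Appendix III]{RR}. What we add are estimates that make these tools uniform near the nilpotent point.

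Theorem~\ref{main2} is proved in Section~\ref{s:par}, from Lemmas~\ref{nf}, \ref{passage} and \ref{means}. The same argument covers the boundary limit periodic set of $(I^1_{6b})$. Sections~\ref{s:DI} and \ref{s:H} complete the proof of Theorem~\ref{main1}. Two computations are left to the appendices.

\section{Preliminaries}

\subsection{Normal form for the unfolding}

We first recall where \eqref{X0} comes from (compare \cite[Theorem 3.1]{RR}). Put the center at the origin, the nilpotent point at the end of the $y$-axis, and another singular point at the end of the $x$-axis. After scaling, the system reads $\dot x=\delta x-y+B_0x^2$, $\dot y=x-\delta y+xy$, with $B_0>0$ for our graphics. Its first Lyapunov quantity is a nonzero multiple of $\delta(2B_0+1)(1-B_0)$. So $\delta=0$ unless $B_0=1$, in which case a linear change removes $\delta$. Setting $z=1+y$ gives \eqref{X0}.

\begin{lemma}\label{nf}
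An affine change of coordinates and a constant rescaling of time, both close to the identity, bring any quadratic field close to $X_0$ to the form
\begin{equation}\label{X}
X:\qquad \dot x=1-z+Bx^2+\mu z^2+(b+cz)x,\qquad
\dot z=\begin{cases}xz+a,&B_0\ne1,\\ xz+ax^2,&B_0=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take $z+k_1x+k_2$ and $x+k_3z+k_4$ as the new $z$ and $x$. To first order, the second component of $X_0$ changes by
\[
k_1\bigl(1-z+(B_0-1)x^2\bigr)-k_2x-k_3z^2-k_4z .
\]
By the implicit function theorem we can remove from $\dot z$ the monomials $x$, $z$, $z^2$, together with $x^2$ if $B_0\neq1$, or with the constant if $B_0=1$. Scaling $x$, $z$ and $t$ then normalizes the coefficient of $xz$ in $\dot z$ and those of $1$ and $z$ in $\dot x$.
\end{proof}

\subsection{Cyclicity of a graphic and of its boundary limit periodic set}

A limit cycle is an isolated periodic orbit. The cyclicity of $\Gamma$ is at most $N$ if there is no sequence of quadratic fields $X_n\to X_0$, each with $N+1$ limit cycles, all converging to $\Gamma$ for the Hausdorff distance on the Poincar\'e sphere.

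\begin{notation}
We work with such sequences, in the form \eqref{X}, and omit the index $n$. Limits and $o(\cdot)$ refer to $n\to\infty$, and assertions are made for large $n$. We write $f\asymp g$ if $f/g$ stays between two positive constants. We set $\eps=|a|+|b|+|c|$. The \emph{height} $m$ of an arc is the maximum of $z$ on it.
\end{notation}

The blow-up is needed only to say what Theorem~\ref{main1} means. In the unfoldings of \cite{RR}, $\dot x$ has no term in $xy$, and the coefficients of $y^2$ in $\dot x$ and $\dot y$ are called $\mu_2$ and $\mu_3$. For $\mu_3=0$, the difference $\dot y-x-xy$ is a multiple of $y$ if $B_0\ne1$, and of $x^2$ if $B_0=1$. With $\nu\asymp|\mu_2|^{1/2}+|\mu_3|$, the blow-up is $(-x/y,1/y,\nu)=(r\bar x,r^2\bar y,r\rho)$, where $(\bar x,\bar y,\rho)\in\mathbb S^2$. The \emph{boundary limit periodic set} is the limit periodic set over $\Gamma$ that lies in $\{\rho=0\}$. Its cyclicity is defined by convergence in the blown-up space. We only use the following consequence of this definition.

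\begin{lemma}\label{bdry}
Cycles converging to the boundary limit periodic set converge to $\Gamma$, and their heights satisfy
\begin{equation}\label{star}
(c^2+|\mu|)\,m\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows by blowing down. For the unfoldings just described, Lemma~\ref{nf} has $k_1,k_3=O(\mu_3)$, and so $c^2+|\mu|=O(\nu^2)$. At the highest point of a cycle $\dot z=0$, so $x=-a/m$ if $B_0\neq1$. If $B_0=1$ we get $x=0$, since $x/z$ is bounded near the parabola. In the old coordinates this point has $y\asymp m$ and $x/y=O(\nu+1/m)$, hence $r=O(\nu+m^{-1/2})$. Now $\rho=\nu/r\to0$ gives $\nu^2m\to0$.
\end{proof}

\subsection{The divergence and the Li\'enard coordinates}

On $\{z>0\}$ we use the area form $\Omega=z^{-2B-1}dx\wedge dz$. The divergence of $X$ with respect to $\Omega$ is
\begin{equation}\label{D}
D=\operatorname{div}X-(2B+1)\frac{\dot z}{z}
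=b+cz-(2B+1)\,a\cdot\begin{cases}1/z,&B_0\ne1,\\ x^2/z,&B_0=1.\end{cases}
\end{equation}
Let $B_0\ne1$ and $p=\dot z/z=x+a/z$. Substitution in \eqref{X} gives
\begin{equation}\label{p}
\dot p=Bp^2+Dp-z\sigma,\qquad
\sigma(z)=1-\mu z-\frac{1-ac}{z}+\frac{ab}{z^2}-\frac{Ba^2}{z^3}.
\end{equation}
Put $v=z^{-B}p$ and $Y=v-F$, where
\begin{equation}\label{F}
F=z^{-B}\Bigl(\frac{(2B+1)a}{(B+1)z}-\frac bB+\frac{cz}{1-B}\Bigr)
\end{equation}
is a primitive of $z^{-B-1}D$. Then
\begin{equation}\label{lien}
\dot z=z^{B+1}v,\qquad \dot v=Dv-z^{1-B}\sigma,\qquad \dot Y=-z^{1-B}\sigma,\qquad \Omega=z^{-B-1}dY\wedge dz .
\end{equation}
For small $\eps$ and all $z\ge5$ we have
\begin{equation}\label{basic}
\sigma-z\sigma'=1-\frac2z+O(\eps^2)\in[\tfrac12,2],\qquad z^2\partial_z(D/z)=O(\eps).
\end{equation}
The parameter $\mu$ has disappeared from \eqref{basic}. This is why we shall not have to distinguish cases according to the singular points born at infinity.

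\subsection{Passage near infinity}

\begin{lemma}\label{passage}
Let $B_0\neq1$, let $X$ be close to $X_0$, and let $L\ge5$. Consider an arc of orbit in $\{z\ge L\}$ with both ends on $\{z=L\}$ and with height $m>L$. Put $\theta=\min(\sigma,\frac12)$ and $c_*=D(m)/m$.
\begin{enumerate}
\item On $[5,m]$ the function $\theta$ is positive and nonincreasing, and $D=c_*z+O(\eps\theta)$.
\item Along the arc, $z$ increases up to $m$ and then decreases, and
\[
\int\theta\,dt=O\Bigl(L^{-1/2}+|c_*|\int z\,dt\Bigr).
\]
\end{enumerate}
The implied constants depend only on $B_0$.
\end{lemma}

\begin{proof}
At the highest point $p=0$ and $\dot p\le0$. This point is not singular, so $\sigma(m)>0$. By \eqref{basic}, $(\sigma/z)'\le-1/(2z^2)$, whence $\sigma>\frac12(1-z/m)$ on $[5,m]$. Also $\sigma'\le0$ wherever $\sigma\le\frac12$. Integrating the second relation of \eqref{basic} from $z$ to $m$ gives $D-c_*z=O(\eps(1-z/m))$. This proves~1.

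Since $\dot p<0$ wherever $p=0$ on the arc, $z$ has only one critical point there. Let $\xi=p/\sqrt z$. Then $\frac{d}{dt}z^{-1/2}=-\xi/2$, so $\int|\xi|\,dt\le4L^{-1/2}$. By \eqref{p},
\[
\frac{d}{dt}\,\frac{\arctan\xi}{\sqrt z}
=-\frac\xi2\arctan\xi+\frac{(B-\frac12)\xi^2+Dz^{-1/2}\xi-\sigma}{1+\xi^2}.
\]
Therefore
\[
\theta\le\frac{\sigma+\xi^2}{1+\xi^2}\le(B+\tfrac12)|\xi|+|D|-\frac{d}{dt}\,\frac{\arctan\xi}{\sqrt z}.
\]
Integrate, use $|D|\le|c_*|z+O(\eps\theta)$, and absorb $O(\eps)\int\theta\,dt$ in the left-hand side.
\end{proof}

\section{Applications to the four graphics}

\subsection{Cyclicity of $(I^1_{14})$ and of the boundary limit periodic set of $(I^1_{6b})$}\label{s:par}

\begin{theorem}\label{th:par}
If $B_0>1$, three limit cycles cannot converge to $\Gamma$. If $\frac12<B_0<1$, the same holds for cycles satisfying \eqref{star}.
\end{theorem}

\begin{proof}
Suppose that there are three such cycles.

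\medskip\noindent{\bf The return map.}
A periodic orbit of a quadratic system bounds a convex region containing exactly one singular point \cite{C66}. So our cycles surround the singular point near $(0,1)$. The closed annulus between the inner and the outer cycle contains no singular point and shrinks to $\Gamma$. Near the vertex of $\Gamma$ it meets $\{x=0\}$ in a transversal segment $J$. By the Poincar\'e--Bendixson theorem, the return map $P:J\to J$ is defined. It is analytic and is not the identity.

Parametrize $J$ by the flux $h$, so that $dh=-i_X\Omega$ on $J$. Along the orbit issued from $h$, let $w=\exp\int_0^tD\,dt$. By Liouville's formula, the value of $-i_X\Omega$ on the variation of the orbit with respect to $h$ is $w$. In particular
\[
I(h):=\log P'(h)=\int_\gamma D\,dt,
\]
where $\gamma$ is the arc from $h$ to $P(h)$. As $I\not\equiv0$, we have $\eps>0$. Passing to a subsequence, assume that $(a,b,c)/\eps\to(\bar a,\bar b,\bar c)\ne0$, and let $\bar D=\lim D/\eps$.

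We shall prove the following claim. \emph{For any choice of zeros $h$ of $I$, one for each $n$, the integral $\kappa=\int_\Gamma\bar D\,dt$ converges and $\kappa I'(h)<0$ for large $n$.} The theorem follows. Indeed $I$ has at least two zeros by Rolle's theorem, and $I'$ cannot have the same strict sign at two consecutive zeros.

So let $I(h)=0$, and let $m\to\infty$ be the height of $\gamma$. For fixed $L\ge5$, the part of the annulus in $\{z\le L\}$ is a flow box along $\Gamma$. Thus $\gamma$ consists of two lower arcs, which converge to the two halves of $\Gamma\cap\{z\le L\}$, and of an upper arc $\gamma_L$, to which Lemma~\ref{passage} applies. Below, $L$ is fixed before $n\to\infty$. Implied constants do not depend on $L$ unless we write $O_L$.

\medskip\noindent{\bf The equation $I(h)=0$.}
Set
\[
A_L=c_*\int_{\gamma_L}z\,dt,\qquad \kappa_L=\int_{\Gamma\cap\{z\le L\}}\bar D\,dt .
\]
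By Lemma~\ref{passage}, the equation reads $0=\eps(\kappa_L+o(1))+A_L+O(\eps L^{-1/2}+\eps|A_L|)$. Hence
\begin{equation}\label{A}
A_L=-\eps\bigl(\kappa_L+O(L^{-1/2})\bigr),\qquad \int_{\gamma_L}\theta\,dt=O(L^{-1/2}).
\end{equation}
Taking $L=5$ we get
\begin{equation}\label{w}
\int_\gamma|D|\,dt=O(\eps),\qquad\text{so that } w\to1\text{ uniformly on }\gamma .
\end{equation}
On $\Gamma$ the integral of $z\,dt=dz/x$ diverges, so $\int_{\gamma_5}z\,dt\to\infty$. As $A_5=O(\eps)$, this forces $c_*=o(\eps)$. Since $c=c_*+O(\eps/m)$, we conclude that $\bar c=0$.

\medskip\noindent{\bf The constant $\kappa$ is not zero.}
The integral of $D\,\Omega$ over the interior of the inner cycle vanishes by Green's formula. The part of this interior in $\{z\ge L\}$ lies in the region $\mathcal V_L$ bounded by $\gamma_L$ and the line $z=L$. By \eqref{lien}, $v/w$ decreases along $\gamma_L$. Its values at the two ends give $v^2=O(L^{1-2B_0})$ on $\gamma_L$. Therefore, by \eqref{w},
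\begin{equation}\label{tail}
\iint_{\mathcal V_L}|D|\,\Omega=\int_{\gamma_L}|D|\,v^2\,dt=O(\eps L^{1-2B_0}).
\end{equation}
Divide Green's formula by $\eps$, and let first $n$ and then $L$ tend to infinity. We find that $\bar D\,\Omega$ has integral zero over the interior of $\Gamma$. By Lemma~\ref{means}, $\kappa=\lim\kappa_L$ exists and is not zero.

\medskip\noindent{\bf The derivative of $I$.}
The lower arcs are regular transitions, depending smoothly on $h$ and on $P(h)$ respectively, and $P'(h)=1$. They contribute $O_L(\eps)$ to $I'(h)$.

On $\gamma_L$ we have $\dot Y<0$, so this arc is a graph $z=z(Y,h)$ over an interval $[Y_-(h),Y_+(h)]$, and
\[
\int_{\gamma_L}D\,dt=\int_{Y_-}^{Y_+}q\,dY,\qquad q=\frac{D}{|\dot Y|}=\frac{z^B}{\sigma}\cdot\frac Dz .
\]
Liouville's formula reads $z^{-B-1}|\dot Y|\,\partial_hz=w$. Differentiate the last integral with respect to $h$. The endpoints contribute $O_L(\eps)$, and the rest is $\int_{\gamma_L}wz^{B+1}\partial_zq\,dt$. Thus
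\begin{equation}\label{key}
I'(h)=\int_{\gamma_L}w\,\frac{z^{2B-1}}{\sigma}\Bigl(\lambda D+z^2\partial_z(D/z)\Bigr)dt+O_L(\eps),
\qquad \lambda=B-\frac{z\,\partial_z\sigma}{\sigma}.
\end{equation}
We need two facts about the factors in \eqref{key}. For $5\le z\le m$,
\begin{equation}\label{W}
\lambda\asymp1/\theta,\qquad z^{2B-1}/\sigma\asymp W(z)\quad\text{with $W$ increasing}.
\end{equation}
If $B_0>1$, the first follows from \eqref{basic}, since $\lambda=B-1+(\sigma-z\sigma')/\sigma$. For the second we take $W=z^{2B-1}/\sigma$, which satisfies $zW'/W=\lambda+B-1>0$. If instead \eqref{star} holds, then $\sigma=1-1/z+o(1)$, $\theta=\frac12$ and $\lambda=B-1/(z-1)+o(1)$, and we take $W=z^{2B-1}$. In both cases $W(L')\ge\frac12(L')^{2B_0-1}$ for fixed $L'$ and large $n$.

\medskip\noindent{\bf The sign of $I'$.}
Assume $\kappa<0$. (Otherwise apply the following estimates to $-I$, $-D$, $-c_*$, $-A_L$.) By \eqref{A}, $A_L\ge|\kappa|\eps/2$ for each large $L$, so $c_*>0$. By Lemma~\ref{passage}, \eqref{basic}, \eqref{w} and \eqref{W}, the integrand of \eqref{key} is at least
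\[
\frac W\theta\,(2C_1c_*z-C_2\eps\theta),
\]
with constants $C_1,C_2>0$ independent of $L$. By \eqref{A} we can fix $L$ so large that
\[
\int_{\gamma_L}(C_1c_*z-C_2\eps\theta)\,dt\ge0 .
\]
Both this integrand and the positive weight $W/\theta$ increase with $z$. By Chebyshev's integral inequality, the integral remains nonnegative when the weight is inserted. So for each large fixed $L'>L$,
\[
I'(h)\ge C_1c_*\int_{\gamma_L}Wz\,dt-O_L(\eps)\ge C_1W(L')A_{L'}-O_L(\eps)
\ge\eps\Bigl(\tfrac14C_1|\kappa|(L')^{2B_0-1}-O_L(1)\Bigr).
\]
This is positive when $L'$ is large enough, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The upper bound is Theorem~\ref{th:par}. For the lower bound take $B=B_0$, $\mu=0$ and $(a,b,c)=\tau(\bar a,\bar b,\bar c)$. On compact parts of the period annulus the displacement is $\tau M(h)+O(\tau^2)$. Here $M(h)$ is the integral of $\bar D\,\Omega$ over the interior of the orbit of $X_0$ through $h$, and $M'(h)=\oint\bar D\,dt$.

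When this orbit tends to $\Gamma$, $\oint z\,dt\to\infty$. By Lemma~\ref{passage} applied to $X_0$, the integrals $\oint dt$ and $\oint dt/z$ tend to their finite values on $\Gamma$. So $M\equiv0$ implies $\bar c=0$, and then $\bar a=\bar b=0$ by Lemma~\ref{means}. The analytic functions $M$ thus form a space of dimension three. Any interval, however close to $\Gamma$, contains three points at which their values can be prescribed. Alternating signs give two limit cycles for small $\tau\neq0$.
\end{proof}

\subsection{Cyclicity of the boundary limit periodic set of $(DI_{2b})$}\label{s:DI}

\begin{theorem}\label{th:DI}
If $B_0=1$, three limit cycles satisfying \eqref{star} cannot converge to $\Gamma$.
\end{theorem}

\begin{proof}
We repeat the proof of Theorem~\ref{th:par}. Only the estimates on $\gamma_L$ need a new justification. Put $Y=z^{-B}x$ and $\xi=x/\sqrt z=z^{B-1/2}Y$. The last two formulas of \eqref{lien} hold, and now
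\[
\sigma=1-\frac1z-\mu z-\Bigl(\frac b{\sqrt z}+c\sqrt z\Bigr)\xi+\frac{Ba}{\sqrt z}\,\xi^3,\qquad D=cz+b-(2B+1)a\xi^2 .
\]
On the region $5\le z\le m$, $|\xi|\le2$, with $\partial_z$ taken at fixed $Y$, condition \eqref{star} gives
\begin{gather*}
\sigma=1-\frac1z+o(1),\qquad z\,\partial_z\sigma=\frac1z+o(1),\qquad D=cz+O(\eps),\qquad z^2\partial_z(D/z)=O(\eps),\\
\frac{\dot\xi}{\sqrt z}=\frac{\xi^2}2-1+\frac1z+o(1),\qquad \frac{d}{dt}\,\frac{\xi}{\sqrt z}=-1+\frac1z+o(1).
\end{gather*}
In particular $\dot\xi>0$ where $\xi=\pm2$. Since $\xi^2<2$ on $\Gamma$, both ends of $\gamma_L$ lie in $\{|\xi|<2\}$, and hence so does the whole arc. The last formula then shows that the duration of $\gamma_L$ is $O(L^{-1/2})$.

So the estimates of Lemma~\ref{passage} hold on $\gamma_L$ with $\theta=\frac12$ and $c_*=c$, and \eqref{W} holds with $W=z^{2B-1}$. Finally $\mathcal V_L\subset\{|\xi|\le2\}$, so \eqref{tail} is replaced by the bound $O(\eps)\int_L^\infty z^{1/2-2B}dz=O(\eps L^{-1/3})$. The rest of the proof is unchanged.
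\end{proof}

\subsection{Cyclicity of the boundary limit periodic set of $(H^3_{13})$}\label{s:H}

\begin{theorem}\label{th:H}
Let $0<B_0<\frac12$. Let $N=2$ if $B_0\ne\frac13$, and $N=3$ if $B_0=\frac13$. Then $N+1$ limit cycles satisfying \eqref{star} cannot converge to $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that there are $N+1$ such cycles. They lie in $\{z>0\}$, because $\dot z$ is constant on $\{z=0\}$. Choose $m_1$ such that $(c^2+|\mu|)m_1\to0$ and $m_1/m\to\infty$ for each of their heights $m$. We work in $0<z\le m_1$.

\medskip\noindent{\bf Choice of coordinates.}
Let $G$ be the termwise primitive of $z^{-2B}\sigma$, and let $k=B(B+1)/(2B+1)^2$. The terms in $z^{-2B-2}$ and $z^{-2B-1}$ cancel in $G-\frac k2F^2$, so that
\begin{equation}\label{U}
G=\tfrac k2F^2+U,\qquad U=z^{-2B}(g_0+g_1z+g_2z^2),
\end{equation}
with $g_0\to\frac1{2B_0}$, $g_1\to\frac1{1-2B_0}$ and $g_2m_1\to0$. On $(0,m_1]$ the only critical point of $U$ is a nondegenerate minimum $z_1\to1$. Define an analytic coordinate $u$, increasing with $z$, by $U=U(z_1)+u^2/2$. From now on $F$ is regarded as a function of $u$, a prime denotes $d/du$, and $\E=u\,d/du$. After a change of time, \eqref{lien} becomes
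\begin{equation}\label{osc}
\dot u=v=Y+F,\qquad \dot Y=-u-kFF' .
\end{equation}
Let $\chi=(\log z)'$. By Lemma~\ref{coord},
\begin{equation}\label{size}
1+|u|\asymp1/\chi\asymp z^{-B}\sqrt{1+z},\qquad \E^j\chi=O(\chi)\quad(j\ge0).
\end{equation}
In $F'=z^{-B}\chi D$, the terms containing $b$ and $c$ therefore tend to zero uniformly, with all their $\E$-derivatives. The term containing $a$ has constant sign, and it is $O(|a|/z)$ with all its $\E$-derivatives. Also $F(0)\to0$.

\medskip\noindent{\bf The cycles are almost circles.}
The energy $H=\frac12(v^2+u^2+kF^2)$ satisfies $\dot H=F'v^2$. Let $H_0\to\infty$ be its maximum on one of the cycles. The integral $\oint v^2dt$ is the area enclosed in the $(u,v)$-plane, so it is at most $2\pi H_0$. Since $\oint F'v^2dt=0$, and $F'$ has constant sign up to $o(1)$, we get
\begin{equation}\label{var}
\oint|F'|\,v^2dt=o(H_0).
\end{equation}
So $H/H_0\to1$ uniformly on the cycle.

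At the leftmost point of the cycle $u^2+kF^2\sim2H_0$. Hence the cycle passes over the largest $u_1<0$ at which $u^2+kF^2=H_0$, and $v^2\ge H_0/2$ over $[u_1,0]$. Now \eqref{var} gives $F(u_1)=o(\sqrt{H_0})$, and so $u_1^2\sim H_0$. By \eqref{F} and \eqref{size}, this means that $a/z(u_1)\to0$.

At the rightmost point $F=o(u)$, so $u^2\sim2H_0$. By \eqref{size} and the choice of $m_1$, the interval $|u|\le10\sqrt{H_0}$ lies in the range of $u$, and $a/z\to0$ uniformly on it. Thus
\begin{equation}\label{small}
\E^jF'\to0\quad\text{uniformly on }|u|\le10\sqrt{H_0}\qquad(j\ge0).
\end{equation}
Each cycle crosses $\{u=0\}$ at a point $Y=R\sim\sqrt{2H_0}$. Let $J$ be the smallest interval containing these $N+1$ values. We use \eqref{small} with the largest $H_0$.

\medskip\noindent{\bf The displacement map.}
With $u=r\sin\phi$ and $Y=r\cos\phi$, system \eqref{osc} gives
\[
\frac{d\log r}{d\phi}=\Psi\Bigl(\phi,\frac{F(u)}r,F'(u)\Bigr),\qquad
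\Psi(\phi,\alpha_0,\alpha_1)=\frac{\alpha_0(\sin\phi-k\alpha_1\cos\phi)}{1+\alpha_0(\cos\phi+k\alpha_1\sin\phi)} .
\]
Let $r(\phi)$, $|\phi|\le\pi$, be the solution with $r(0)=R\in[\frac12\min J,2\max J]$. By \eqref{small}, $\log(r/R)\to0$ uniformly, with all its derivatives in $\log R$. Our cycles are isolated zeros of $V(R)=\log r(\pi)-\log r(-\pi)$.

The function $r(-\phi)$ solves the same equation with $F(u)$ replaced by $F(-u)$. Write $[f](u)=f(u)-f(-u)$ and subtract the two equations. By the integral form of the mean value theorem, $\Delta=\log r(\phi)-\log r(-\phi)$ satisfies
\[
\frac{d\Delta}{d\phi}=o(1)\,\Delta+\bigl(\sin\phi+o(1)\bigr)\frac{[F](u)}r+o(1)\,[F]'(u),\qquad \Delta(0)=0,
\]
where $r=r(\phi)$, $u=r\sin\phi$, and each $o(1)$ is uniform and holds with all derivatives in $\log R$. Solving this linear equation gives $V=\cL[F]$, where
\begin{equation}\label{L}
\cL f(R)=\int_0^\pi\Bigl(K_0\frac{f(u)}r+K_1f'(u)\Bigr)d\phi ,
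\end{equation}
and $K_0(\phi,R)\to\sin\phi$, $K_1(\phi,R)\to0$ in the same sense. The operator $\cL$ depends on $X$, but it is linear in $f$.

\medskip\noindent{\bf Counting the zeros.}
Lemma~\ref{basis} provides functions $f_1,\dots,f_{N+1}$ whose span contains $[F]$. It suffices to show that, for $j\le N+1$, the Wronskian of $\cL f_1,\dots,\cL f_j$ does not vanish on $J$. Indeed, by repeated use of Rolle's theorem \cite[Chapter XI]{KS}, $V$ then has at most $N$ zeros on $J$ or vanishes identically, which is a contradiction.

Take any sequence $R_*\in J$, and let $f$ satisfy \eqref{profile} for this sequence. After multiplication by $R_*$, the integrand of \eqref{L} is bounded for $R/R_*\in[\frac12,2]$, with each of its derivatives in $\log R$. By dominated convergence and Ascoli's theorem,
\[
R_*\,\cL f(R_*\zeta)\longrightarrow\frac1\zeta\int_0^\pi\hat f(\zeta\sin\phi)\sin\phi\,d\phi
\]
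on $[\frac12,2]$, with all derivatives. For $\hat f=\zeta^e$ the limit is a positive multiple of $\zeta^{e-1}$. For $\hat f=\zeta^4\log\zeta$ it is a positive multiple of $\zeta^3(\log\zeta+\mathrm{const})$.

Apply this to the profiles listed in Lemma~\ref{basis}. In the variable $\log\zeta$, the first $j$ limits form a fundamental system of a linear equation with constant coefficients, so their Wronskian is not zero. Rescaling $f_j$, or subtracting from it a combination of the preceding functions, does not affect the vanishing of the Wronskians. Hence none of them vanishes at $R_*$ for large $n$. As the sequence $R_*$ was arbitrary, none vanishes on $J$.
\end{proof}

Theorem~\ref{main1} follows from Lemma~\ref{bdry} and Theorems~\ref{th:par}, \ref{th:DI} and \ref{th:H}.

\section{Appendix I --- Two integrals on the parabola}

\begin{lemma}\label{means}
Let $B=B_0>\frac12$, and let $\bar D$ be given by \eqref{D} with coefficients $(\bar a,\bar b,0)\ne0$. The integral of $\bar D\,dt$ along $\Gamma$ and the integral of $\bar D\,\Omega$ over the interior of $\Gamma$ converge, and they are not both zero.
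\end{lemma}

\begin{proof}
Let $s=z_0/z\in(0,1]$. On $\Gamma$ we have $x^2=(1-s)/(B_0s)$ and $dt=dz/(xz)$. So the two measures project to multiples of the beta distributions
\[
s^{-1/2}(1-s)^{-1/2}\,ds\qquad\text{and}\qquad s^{2B_0-3/2}(1-s)^{1/2}\,ds .
\]
The corresponding means of $s$ are $\frac12$ and $\frac{4B_0-1}{4B_0+2}$. If $B_0\ne1$ they are different, and $\bar D$, a nonzero affine function of $s$, cannot vanish at both.

If $B_0=1$, then $\bar D$ is a nonzero affine function of $x^2/z$. This quantity equals $2(1-s)$ on $\Gamma$, and its average on a horizontal chord is $\frac23(1-s)$. Its two means are $1$ and $\frac13$, and we conclude in the same way.
\end{proof}

\section{Appendix II --- Growth of the Li\'enard functions}

We keep the notation of Section~\ref{s:H}.

\begin{lemma}\label{coord}
The estimates \eqref{size} hold uniformly for $0<z\le m_1$. Moreover $\E\log z$ tends to $2/(1-2B_0)$ along any sequence $u\to+\infty$, and to $-1/B_0$ along any sequence $u\to-\infty$.
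\end{lemma}

\begin{proof}
On compact intervals of $\{z>0\}$ the coordinate $u$ converges, with all its derivatives, to a regular coordinate. So only the two ends matter. There \eqref{U} gives $u^2\asymp z^{-2B}(1+z)$. We also have
\[
\E\log z=u\chi=\frac{2(U-U(z_1))}{z\,dU/dz}.
\]
For small $z$ this is a rational function of $(z,z^{2B})$. For large $z$ it is a rational function of the small quantities $(1/z,z^{2B-1},g_2z)$. These rational functions are regular at the origin, uniformly in $n$, with values $-1/B$ and $2/(1-2B)$. The operator $\E=u\chi\,z\,d/dz$ preserves both classes of functions. So all $\E^j(u\chi)$ are bounded, and the assertions follow.
\end{proof}

\begin{definition}
Let $R_*\to\infty$, with $[-3R_*,3R_*]$ in the range of $u$. A sequence of smooth functions $f$ has \emph{profile} $\hat f$ if, after multiplication by nonzero constants,
\begin{equation}\label{profile}
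f(R_*\zeta)\to\hat f(\zeta),\qquad(\E^jf)(R_*\zeta)=O(\zeta)\qquad(0<\zeta\le3,\ j\ge0),
\end{equation}
where the implied constants do not depend on $n$ or $\zeta$.
\end{definition}

\begin{lemma}\label{basis}
There are functions $f_1,\dots,f_{N+1}$, whose span contains $[F]$, with the following property. For every choice of $R_*$, and after subtracting a suitable multiple of $f_3$ from $f_4$ when $B_0=\frac13$, they have the profiles
\[
\zeta,\quad\zeta^{(2-2B_0)/(1-2B_0)},\quad\zeta^{1+1/B_0}\quad(B_0\ne\tfrac13),
\qquad\quad
\zeta,\quad\zeta^{10},\quad\zeta^4,\quad\zeta^4\log\zeta\quad(B_0=\tfrac13).
\]
The three exponents in the first list are distinct.
\end{lemma}

\begin{proof}
Write $z_\pm=z(\pm u)$. For $u\ge1$, Lemma~\ref{coord} gives $z_+\asymp u^{2/(1-2B)}$ and $z_-\asymp u^{-1/B}$, and $\E^j\log z_\pm=O(1)$ for $j\ge1$. It also shows that $z_\pm(R_*\zeta)/z_\pm(R_*)$ tends to the corresponding power of $\zeta$.

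\medskip\noindent{\bf The case $B_0\ne\frac13$.}
In view of \eqref{F}, take $[z^{-B}]$, $[z^{1-B}]$ and $[z^{-B-1}]$. In each of these differences one term is bounded, and the other has order $u^e$ with $e=1$, $\frac{2-2B}{1-2B}$ and $1+\frac1B$ respectively. These functions vanish at $u=0$, so $\E^jf=O(u+u^e)$ for all $u\ge0$. Dividing by $f(R_*)$ gives \eqref{profile}. The last two limiting exponents exceed $1$, and they agree only for $B_0=\frac13$.

\medskip\noindent{\bf The case $B_0=\frac13$.}
Let $\beta=3B-1\to0$. Squaring $U$ gives the identity
\begin{equation}\label{psi}
\psi:=z^\beta U^2-g_0^2z^{-B-1}-2g_0g_1z^{-B}
=(g_1^2+2g_0g_2)z^{1-B}+g_2z^{2-B}(2g_1+g_2z).
\end{equation}
Let $\ell=\log(z_+/z_-)$, and let $\omega=\int_0^\ell e^{-\beta\tau}d\tau$ be the usual compensator. Take
\[
f_1=[z^{-B}],\qquad f_2=[z^{2-B}(2g_1+g_2z)],\qquad f_3=[\psi],\qquad f_4=U^2z_+^\beta\,\omega .
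\]
Since $U$ is even in $u$, we have $[z^\beta U^2]=\beta f_4$. So by \eqref{psi} the span contains $[z^{1-B}]$ and $[z^{-B-1}]$, and hence $[F]$. As $g_2z\to0$ uniformly, the profiles of $f_1$, $f_2$, $f_3$ are obtained as in the first case.

By \eqref{psi}, $f_3-U^2z_+^\beta$ is bounded for $u\ge1$, with each of its $\E$-derivatives. Let $C$ be the value of $U^2z_-^\beta$ at $R_*$. Then $C=R_*^{4+o(1)}$ and $\omega(R_*)=R_*^{o(1)}$. For $u=R_*\zeta\ge1$ we obtain
\[
\frac{f_4-\omega(R_*)f_3}{C}
=\frac{(U^2z_+^\beta)(u)}{(U^2z_+^\beta)(R_*)}\int_0^{\ell(u)-\ell(R_*)}e^{-\beta\tau}d\tau+O(R_*^{-3}).
\]
Here $\ell(u)-\ell(R_*)$ is $O(|\log\zeta|)$ and tends to $9\log\zeta$. So the first term tends to $9\zeta^4\log\zeta$, and it is $O(\zeta^3)$ with each of its $\E$-derivatives. The remainder and its $\E$-derivatives are $O(R_*^{-3})=O(\zeta)$. For $u\le1$ the bound in \eqref{profile} follows from $\E^jf_3=O(u)$ and $\E^jf_4=O(u)$.
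\end{proof}

\end{document}
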